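\documentclass[12pt, leqno]{article}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{On Counting Near-Perfect Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A natural number is $k$-near-perfect if its proper divisors add up to the number itself once at most $k$ of them are left out. For each $k\ge 4$, Cohen, Cordwell, Epstein, Kwan, Lott and Miller found the order of magnitude of the counting function of these numbers. We give a short proof of their theorem by means of unit fractions. It needs no sieve, no estimate for smooth numbers, no recursive partition and no case-by-case computation; the only result quoted is Landau's count of integers with a given number of prime factors. The argument also yields an asymptotic formula for every $k\ge 4$.
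\end{abstract}

\section{Introduction}

A natural number is \emph{perfect} if it equals the sum of its proper divisors. Following Sierpi\'nski \cite{Si}, it is \emph{pseudoperfect} if it equals the sum of some of them. The two notions lead to very different counts. Hornfeck and Wirsing \cite{HoWi} showed that only $x^{o(1)}$ integers up to $x$ are perfect, whereas every multiple of $6$ is pseudoperfect.

Between these extremes lie the \emph{$k$-near-perfect numbers} of Pollack and Shevelev \cite{PoSh}, for which \emph{at most} $k$ proper divisors may be left out of the sum. Let $N(k)$ be the set of such numbers and put $N(k;x):=N(k)\cap[1,x]$. Pollack and Shevelev proved that $\#N(k;x)\ll_k x(\log\log x)^{k-1}/\log x$ for $k\ge 1$. The correct power of $\log\log x$ was found by Cohen, Cordwell, Epstein, Kwan, Lott and Miller \cite[Theorem 1.1]{CCEKLM}. Our main purpose is to give a simpler proof of their result.

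\begin{thm}\label{order}
Let $k\ge 4$ be an integer. For all $x$ sufficiently large in terms of $k$,
\begin{equation}
\#N(k;x)\ \asymp_k\ \frac{x}{\log x}(\log\log x)^{\left\lfloor\frac{\log(k+4)}{\log 2}\right\rfloor-3}.
\end{equation}
\end{thm}

The proof in \cite{CCEKLM}, which is the only earlier one we know of, removes large prime factors one at a time and ends with an explicit classification of near-perfect numbers having few divisors. We split $N(k;x)$ just once, according to whether or not $n$ has more than $2k$ divisors. The numbers with more divisors are rare. For the others, we use the fact that $1$ is a sum of at most $2k$ unit fractions in only finitely many ways.

An asymptotic formula is given in \cite[Theorem 1.2]{CCEKLM} for $4\le k\le 11$. With little extra work, our argument extends it to all $k\ge 4$. We have not seen the case $k\ge 12$ in the literature.

\begin{thm}\label{asymp}
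Let $k\ge 4$ be an integer and $s:=\lfloor \log(k+4)/\log 2\rfloor-2$. Write $\tau(a)$ for the number of positive divisors of $a$. Then the set
\begin{equation}
A_k\ :=\ \left\{a\ge 1:\ (2^s-1)\tau(a)\le k,\ \ a\in N\big(k-(2^s-1)\tau(a)\big)\right\}
\end{equation}
is finite and contains $6$, and as $x\to\infty$,
\begin{equation}
\#N(k;x)\ \sim\ \Bigg(\sum_{a\in A_k}\frac1a\Bigg)\frac{x}{\log x}\,\frac{(\log\log x)^{s-1}}{(s-1)!}.
\end{equation}
\end{thm}

\subsection{Outline}

Section \ref{prep} contains Landau's theorem and two elementary lemmata. Section \ref{discuss} compares our approach with the earlier ones and records what is borrowed from them. Theorems \ref{order} and \ref{asymp} are proved in Sections \ref{prooforder} and \ref{proofasymp}.

\subsection{Notations}

\begin{itemize}
\item The symbols $O$, $o$, $\ll$, $\gg$, $\asymp$ and $\sim$ have their usual meanings as $x\to\infty$. A subscript $k$ allows the implied constant to depend on $k$.

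\item Divisors are positive, and $p$ is a prime.

\item $\tau(n)$ counts the divisors of $n$ and $\omega(n)$ its distinct prime factors. Thus $2^{\omega(n)}\le\tau(n)$. Also $\tau(ab)\le\tau(a)\tau(b)$, with equality for coprime $a$ and $b$.

\item $\rho_r(x)$ counts the $n\le x$ with $\omega(n)=r$, and $\pi_r(x)$ counts the squarefree ones among them. In particular, $\rho_0(x)=\pi_0(x)=1$ for $x\ge 1$.
\end{itemize}

\section{Preparations}\label{prep}

The following classical theorem of Landau is the only result we take for granted.

\begin{lem}\label{landau}
For each fixed integer $r\ge 1$,
\begin{equation}
\pi_r(x)\ \sim\ \rho_r(x)\ \sim\ \frac{x}{\log x}\,\frac{(\log\log x)^{r-1}}{(r-1)!}\qquad (x\to\infty).
\end{equation}
\end{lem}

\begin{proof}
See \cite[\S 56]{La}.
\end{proof}

It is standard that dividing by $n$ turns an expression for $n$ as a sum of proper divisors into an expression for $1$ as a sum of unit fractions. We work with the latter throughout.

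\begin{defi}
A \textbf{representation} of $n$ is a set $E$ of divisors of $n$, all greater than $1$, such that $\sum_{e\in E}1/e=1$. It is a \textbf{$k$-representation} of $n$ if moreover
\begin{equation}\label{krep}
\tau(n)-1-\#E\ \le\ k.
\end{equation}
\end{defi}

The map $d\mapsto n/d$ is a bijection from the $\tau(n)-1$ proper divisors of $n$ to its divisors greater than $1$. Hence $n\in N(k)$ if and only if $n$ has a $k$-representation.

The next lemma limits the part of $n$ which a $k$-representation can leave unused.

\begin{lem}\label{unused}
Let $n=ab$ with $a$ and $b$ coprime. If $n$ has a $k$-representation $E$ consisting of divisors of $a$, then
\begin{equation}
\tau(a)\ \ge\ 4\qquad\text{and}\qquad \tau(a)\big(\tau(b)-1\big)\ \le\ k.
\end{equation}
\end{lem}

\begin{proof}
We have $\#E\ge 3$ because $\frac12+\frac13<1$, and $\#E\le\tau(a)-1$ because $1\notin E$. Thus $\tau(a)\ge 4$, and \eqref{krep} gives $\tau(a)\tau(b)-\tau(a)\le k$.
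\end{proof}

Our last lemma is classical; see \cite{BlEl} for a survey of the subject. We include the proof.

\begin{lem}\label{egypt}
If $E$ is a set of at most $t$ natural numbers with $\sum_{e\in E}1/e=1$, then no element of $E$ exceeds $t^{2^t}$.
\end{lem}

\begin{proof}
Let $e_1<\cdots<e_r$ be the elements of $E$. For $1\le i\le r$, the number
\begin{equation*}
\frac1{e_i}+\cdots+\frac1{e_r}\ =\ 1-\sum_{h<i}\frac1{e_h}
\end{equation*}
is at most $t/e_i$ and is a positive integer multiple of $1/(e_1\cdots e_{i-1})$. Therefore $e_i\le t\,e_1\cdots e_{i-1}$, and $e_i\le t^{2^{i-1}}$ follows by induction.
\end{proof}

\section{Outline of Theorems \ref{order} and \ref{asymp}}\label{discuss}

We first describe the earlier arguments. Pollack and Shevelev \cite{PoSh} set aside the smooth numbers and those whose largest prime factor is repeated. They write each remaining $n$ as $pm$, where $p$ is its largest prime factor. If $k<\tau(m)\le(\log x)^3$, then $m$ and the omitted divisors of $m$ leave few choices for $p$, by a congruence modulo $p$. Larger values of $\tau(m)$ are rare, and the case $\tau(m)\le k$ is bounded by Landau's theorem.

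To sharpen the last case, the authors of \cite{CCEKLM} apply a refined partition to $m$, then to its cofactor, and so on. Three error terms arise at each stage, one of which is handled by a sieve. The recursion is closed by a case analysis in $k$ together with a classification \cite[Lemma 2.10]{CCEKLM}. That classification uses the Euclid--Euler theorem, a fact about odd perfect numbers, a theorem of Ren and Chen \cite{ReCh}, and the solution of over a hundred Diophantine equations.

We use instead the two sets
\begin{align}
N^-(k;x)\ &:=\ \{n\in N(k;x):\ \tau(n)\le 2k\},\nonumber\\
N^+(k;x)\ &:=\ \{n\in N(k;x):\ \tau(n)> 2k\}.
\end{align}
The main new step concerns $N^-(k;x)$. Here Lemma \ref{egypt} shows that a representation involves only primes below a \emph{constant}. All larger prime factors of $n$ are unused, and Lemma \ref{unused} bounds their number at once. This replaces the recursion, the sieve and the classification.

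The estimate for $N^+(k;x)$ is in substance due to Pollack and Shevelev. We keep their idea of discarding large values of $\tau$ and then fixing a cofactor and the omitted divisors. However, we remove a large prime \emph{power}, and we recover the prime by monotonicity rather than by a congruence. As a result, smooth numbers and repeated prime factors need no separate treatment. The lower bound in Theorem \ref{order} uses the same construction as \cite[Section 5.1]{CCEKLM}, and the set $A_k$ occurs there as the last stage of the recursion.

\section{Proof of Theorem \ref{order}}\label{prooforder}

Fix $k\ge 4$ and let $s:=\lfloor\log(k+4)/\log 2\rfloor-2$, so that $s\ge 1$ and
\begin{equation}\label{srange}
2^{s+2}\ \le\ k+4\ <\ 2^{s+3}.
\end{equation}
By Lemma \ref{landau}, we must show that $\#N(k;x)\asymp_k\pi_s(x)$.

\subsection{The lower bound}

If $b$ is a product of $s$ distinct primes, then $\tau(6b)\le 4\cdot 2^s\le k+4$. So $\{2,3,6\}$ is a $k$-representation of $6b$, and
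\begin{equation}\label{lower}
\#N(k;x)\ \ge\ \pi_s(x/6)\ \gg_k\ \pi_s(x).
\end{equation}

\subsection{Estimation for $N^-(k;x)$}\label{few}

Put $B:=(2k)^{2^{2k}}$. Let $n\in N(k)$ with $\tau(n)\le 2k$, and let $E$ be a $k$-representation of $n$. Write
\begin{equation}\label{factor}
n\ =\ ab,
\end{equation}
where the prime factors of $a$ are at most $B$ and those of $b$ exceed $B$. Each exponent in the factorization of $a$ is less than $2k$, so there are at most $(2k)^B$ possibilities for $a$.

Since $\#E\le 2k$, Lemma \ref{egypt} shows that the elements of $E$ are at most $B$. They are therefore coprime to $b$ and divide $a$. Lemma \ref{unused} gives $4(\tau(b)-1)\le k$, and so by \eqref{srange},
\begin{equation*}
2^{\omega(b)}\ \le\ \tau(b)\ \le\ \frac{k+4}{4}\ <\ 2^{s+1}.
\end{equation*}
Thus $\omega(b)\le s$, and Lemma \ref{landau} yields
\begin{equation}\label{fewbound}
\#N^-(k;x)\ \le\ (2k)^B\sum_{r=0}^{s}\rho_r(x)\ \ll_k\ \pi_s(x).
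\end{equation}

\subsection{Estimation for $N^+(k;x)$}\label{many}

We show that for $x$ large in terms of $k$,
\begin{equation}\label{manybound}
\#N^+(k;x)\ \ll\ \frac{x}{(\log x)^2}.
\end{equation}
Put $L:=(\log x)^3$ and $y:=L^{k+2}$. As $\sum_{n\le x}\tau(n)\le\sum_{d\le x}x/d\ll x\log x$, only $O(x/(\log x)^2)$ integers $n\le x$ have $\tau(n)>L$. It is therefore enough to count the $n\in N^+(k;x)$ with $\tau(n)\le L$ and $n>\sqrt x$.

For such $n$ we have $2^{\omega(n)}\le L$, whence
\begin{equation*}
y^{\omega(n)}\ \le\ \exp\big(O_k((\log\log x)^2)\big)\ <\ \sqrt{x}\ <\ n.
\end{equation*}
So one of the $\omega(n)$ prime powers in the factorization of $n$ exceeds $y$. Choose one, and write $n=p^jm$ with $p\nmid m$ and $p^j>y$. The map $(i,d)\mapsto p^id$ identifies the divisors of $n$ with the set
\begin{equation*}
G\ :=\ \{0,1,\ldots,j\}\times\{d:\ d\mid m\},
\end{equation*}
which depends only on $m$ and $j$ and has $\tau(n)\le L$ elements. Choose a $k$-representation $E$ of $n$, and let $I\subset G$ be the corresponding set of pairs. Then
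\begin{equation}\label{monotone}
\sum_{(i,d)\in I}\frac{1}{p^i d}\ =\ 1.
\end{equation}

Some pair in $I$ has $i\ge 1$. Otherwise $E$ would consist of divisors of $m$, and Lemma \ref{unused} would give $j\tau(m)\le k$, contrary to $\tau(n)=(j+1)\tau(m)>2k$. Hence, for fixed $I$, the left side of \eqref{monotone} is a strictly decreasing function of $p>0$. It follows that $I$ determines $p$, and so the triple $(m,j,I)$ determines $n$.

There are at most $x/y$ choices for $m$ and at most $L$ choices for $j$. Given these, $G\setminus I$ consists of $(0,1)$ and at most $k$ other pairs, by \eqref{krep}. Listing the other pairs, and padding the list to length $k$ with copies of $(0,1)$, we see that there are at most $L^k$ choices for $I$. The number of triples is thus at most $xL^{k+1}/y=x/L$, which proves \eqref{manybound}.

Theorem \ref{order} follows from \eqref{lower}, \eqref{fewbound} and \eqref{manybound}. \qed

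\section{Proof of Theorem \ref{asymp}}\label{proofasymp}

Keep $s$ and $B$ as above, and let $Q$ be the set of products of $s$ distinct primes greater than $B$. If $b\in Q$ is coprime to $a$, then $\tau(ab)=\tau(a)+(2^s-1)\tau(a)$. By \eqref{krep}, for such $a$ and $b$,
\begin{equation}\label{equiv}
a\in A_k\ \iff\ ab\text{ has a $k$-representation consisting of divisors of }a.
\end{equation}

We have $6\in A_k$, since $6$ is perfect and $4(2^s-1)\le k$. Given any $a\in A_k$, choose $b\in Q$ coprime to $a$. Then $ab\in N(k)$ by \eqref{equiv}, and
\begin{equation*}
\tau(ab)\ =\ 2^s\tau(a)\ \le\ 2(2^s-1)\tau(a)\ \le\ 2k.
\end{equation*}
By Section \ref{few}, at most $s$ primes greater than $B$ divide $ab$, and $b$ accounts for all of them. So $a$ has no prime factor greater than $B$. As $\tau(a)\le k$, the set $A_k$ is finite. It also follows that the products $ab$ with $a\in A_k$ and $b\in Q$ are distinct, and by \eqref{equiv} they all lie in $N(k)$.

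Conversely, let $n\in N^-(k;x)$ and write $n=ab$ as in \eqref{factor}. If $b\in Q$, then $a\in A_k$ by Section \ref{few} and \eqref{equiv}. If $b\notin Q$, then either $\omega(b)<s$, or $\omega(b)=s$ and $b$ is not squarefree. By Lemma \ref{landau}, the number of $n$ with $b\notin Q$ is at most
\begin{equation*}
(2k)^B\Bigg(\sum_{r=0}^{s-1}\rho_r(x)+\rho_s(x)-\pi_s(x)\Bigg)\ =\ o(\pi_s(x)).
\end{equation*}
Together with \eqref{manybound}, this gives
\begin{equation}\label{mainterm}
\#N(k;x)\ =\ \sum_{a\in A_k}\#\{b\in Q:\ b\le x/a\}+o(\pi_s(x)).
\end{equation}
At most $B\pi_{s-1}(x)=o(\pi_s(x))$ of the numbers counted by $\pi_s(x/a)$ have a prime factor not exceeding $B$. Since $\pi_s(x/a)\sim\pi_s(x)/a$ by Lemma \ref{landau}, the term of \eqref{mainterm} indexed by $a$ is asymptotic to $\pi_s(x)/a$. Summing over the finite set $A_k$ proves Theorem \ref{asymp}. \qed

\begin{rek}
The classification in \cite[Lemma 2.10]{CCEKLM}, which we have not used, makes the constant explicit. The values for $4\le k\le 11$ are given in that paper. For $k\ge 12$, put $w:=2^s-1$, so that $w\ge 3$ and $4w\le k\le 8w+3$. Every $a\in A_k$ then has $\tau(a)\le 9$, and the classification shows that $A_k$ consists of those numbers below whose threshold is at most $k$.
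\begin{center}
\upshape
\begin{tabular}{l|l}
threshold & numbers\\ \hline
$4w$ & $6$\\
$6w$ & $28$\\
$6w+1$ & $12,\ 18,\ 20$\\
$8w+1$ & $24,\ 40,\ 56,\ 88,\ 104$\\
$8w+2$ & $30,\ 54,\ 66$\\
$8w+3$ & $42$
\end{tabular}
\end{center}
For example, $\#N(k;x)\sim x\log\log x/(6\log x)$ for $12\le k\le 17$.
\end{rek}

\begin{thebibliography}{CCEKLM}

\bibitem[BlEl]{BlEl} T. F. Bloom and C. Elsholtz, \emph{Egyptian fractions}, arXiv:2210.04496 (2022).

\bibitem[CCEKLM]{CCEKLM} P. Cohen, K. Cordwell, A. Epstein, C.-H. Kwan, A. Lott and S. J. Miller, \emph{On near-perfect numbers}, Acta Arith. 194 (2020), 341--366. Section and statement numbers refer to arXiv:1610.04253.

\bibitem[HoWi]{HoWi} B. Hornfeck and E. Wirsing, \emph{\"Uber die H\"aufigkeit vollkommener Zahlen}, Math. Ann. 133 (1957), 431--438.

\bibitem[La]{La} E. Landau, \emph{Handbuch der Lehre von der Verteilung der Primzahlen}, Vol.~1, Teubner, Leipzig, 1909.

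\bibitem[PoSh]{PoSh} P. Pollack and V. Shevelev, \emph{On perfect and near-perfect numbers}, J. Number Theory 132 (2012), 3037--3046.

\bibitem[ReCh]{ReCh} X.-Z. Ren and Y.-G. Chen, \emph{On near-perfect numbers with two distinct prime factors}, Bull. Aust. Math. Soc. 88 (2013), 520--524.

\bibitem[Si]{Si} W. Sierpi\'nski, \emph{Sur les nombres pseudoparfaits}, Mat. Vesnik 2 (17) (1965), 212--213.

\end{thebibliography}

\end{document}
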